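\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathbf A}
\newcommand{\dl}{\dashleftarrow}
\newcommand{\dr}{\dashrightarrow}
\DeclareMathOperator{\Sg}{Sg}

\begin{document}

\title{J\'onsson chains in finite algebras are short}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freese and Valeriote bounded the number of J\'onsson terms of a variety by means of the size of its $2$-generated free algebra, which can be exponential in the size of a generating algebra. We prove that a congruence distributive variety generated by an $n$-element algebra is $2n(n-1)$-distributive, and that this value is attained for every $n\geq 2$. The corresponding exact values are $2n(n-1)+1$ for modularity and $n(n-1)+1$ for permutability. Quadratic bounds, optimal up to a factor of $2$, hold for join semidistributivity and for Hobby--McKenzie terms. If the algebra is idempotent, a shortest chain of J\'onsson, Gumm or Hagemann--Mitschke operations can be computed in polynomial time.
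\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Recall that ternary terms $t_0,\dots,t_k$ are \emph{J\'onsson terms} for a variety if it satisfies $t_0(x,y,z)=x$, $t_k(x,y,z)=z$, $t_i(x,y,x)=x$ for all $i$, and
\[
t_i(x,x,z)=t_{i+1}(x,x,z)\ \ (i\text{ even}),\qquad
t_i(x,z,z)=t_{i+1}(x,z,z)\ \ (i\text{ odd}).
\]
Such terms exist, for some $k$, exactly when the variety is congruence distributive \cite{J}. Similar chains characterize congruence modularity \cite{D,G}, $k$-permutability \cite{HaM} and several omitting-types classes of tame congruence theory \cite{HM}. In each case the least possible $k$ is called a \emph{level} of the variety.

For sharp comparisons between different levels see \cite{Lday,Ldir}. When there is a near-unanimity term, the largest possible levels are known.

\begin{theorem}\label{nu}
Suppose that $\V$ has a near-unanimity term of arity $m\geq 3$.
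\begin{enumerate}
\item \textup{(Mitschke \cite{Mi}, Sequeira \cite{Se})} $\V$ is $(2m-4)$-distributive and $(2m-3)$-modular.
\item \textup{(Lipparini \cite{L})} For each $m$, there is such a $\V$ for which neither number can be lowered.
\end{enumerate}
\end{theorem}

If $\V$ is generated by a finite algebra $\A$, the most basic parameter is $n=|A|$. Theorem \ref{nu} gives no bound in terms of $n$: already on two elements, a congruence distributive clone may have near-unanimity terms only of very large arity, or none at all. Freese and Valeriote \cite{FV} found sharp bounds in terms of the size of the $2$-generated free algebra. That algebra may have $n^{n^2-n}$ elements even if $\A$ is idempotent. As far as we know, no bound polynomial in $n$ has been available for any of these levels.

There is a parallel gap on the computational side. For idempotent $\A$, congruence distributivity of $\V$ can be decided in polynomial time \cite{FV}. So can the existence of a chain of a \emph{fixed} length $k$, by Valeriote and Willard \cite{VW} and by Kazda and Valeriote \cite{KV}. However, the running time for $k$ J\'onsson terms in \cite{KV} contains the factor $n^{4k+2}$, so these tests do not compute the level in polynomial time.

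We close both gaps. It turns out that a congruence distributive variety generated by an $n$-element algebra obeys the bounds of Theorem \ref{nu} with $m=n^2-n+2$, whether or not it has a near-unanimity term, and that nothing better is true. Section \ref{main} describes a construction which shortens chains of terms. The upper bounds are deduced in Section \ref{short}, and Section \ref{examples} exhibits $n$-element algebras attaining them. In Section \ref{algo} we compute shortest chains in polynomial time. Section \ref{further} collects some complements.

The following table defines the levels and lists their exact maxima. Here and throughout,
\[
N=n(n-1),\qquad n\geq 2.
\]
The last column is the largest finite level of a variety generated by an $n$-element algebra.
\begin{equation}\label{table}
\begin{array}{lll}
k\text{-distributive}\quad & \alpha(\beta\circ\gamma)\subseteq \alpha\beta\circ_k\alpha\gamma & 2N\\[2pt]
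k\text{-alvin} & \alpha(\beta\circ\gamma)\subseteq \alpha\gamma\circ_k\alpha\beta & 2N+1\\[2pt]
k\text{-Gumm} & \alpha(\beta\circ\gamma)\subseteq \alpha(\gamma\circ\beta)\circ(\alpha\gamma\circ_{k-2}\alpha\beta)\quad & 2N+1\\[2pt]
k\text{-modular} & \alpha(\beta\circ\alpha\gamma\circ\beta)\subseteq \alpha\beta\circ_k\alpha\gamma & 2N+1\\[2pt]
k\text{-permutable} & \beta\circ_k\gamma=\gamma\circ_k\beta & N+1
\end{array}
\end{equation}
Each identity is required for all congruences of all algebras in the variety. We write $\alpha\beta$ for $\alpha\cap\beta$, and $\beta\circ_k\gamma$ for the alternating composite $\beta\circ\gamma\circ\beta\circ\cdots$ with $k$ factors. The $k$-fold composite of a relation $R$ is $R^k$, and $R^0$ is equality. Outside Section \ref{algo}, the generating algebra need be neither idempotent nor of finite type.

\section{The main construction}\label{main}

Fix a variety $\V$. Let $F$ be the set of its idempotent binary terms $u=u(x,z)$, where terms which agree in $\V$ are identified. For $u,v,w\in F$, we abbreviate $u(v(x,z),w(x,z))$ to $u(v,w)$, and similarly for other composites. We use two products on $F$:
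\[
uv=u(v,z),\qquad u*v=u(x,v).
\]
Under the first, $F$ is a monoid with identity $x$ and zero $z$. Under the second, it is a monoid with identity $z$ and zero $x$. Powers refer to the first product unless we say otherwise.

The following terminology is adapted from \cite{KV,Ldir}.

\begin{definition}\label{arrows}
A ternary term $t$ \emph{witnesses} $u\dr v$ if $t(x,x,z)=u$ and $t(x,z,z)=v$. If in addition $t(x,y,x)=x$, it witnesses $u\to v$. The converses of these relations on $F$ are $\dl$ and $\leftarrow$.

A \emph{path} is a word $R_1\dots R_k$ in the letters $\to$, $\leftarrow$, $\dl$. The variety \emph{realizes} the path if $(x,z)\in R_1\circ\dots\circ R_k$. A sequence of $k$ ternary terms witnessing that a pair lies in $R_1\circ\dots\circ R_k$ is a \emph{chain}.
\end{definition}

We use the following known characterizations; see \cite[Section 2]{Ldir} or \cite[Section 3]{KV} for this formulation.
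\begin{itemize}
\item[(a)] $\V$ is $k$-distributive, $k$-alvin or $k$-Gumm if and only if it realizes the first $k-1$ letters of, respectively,
\[
{\to}\,{\leftarrow}\,{\to}\,{\leftarrow}\cdots,\qquad
{\leftarrow}\,{\to}\,{\leftarrow}\,{\to}\cdots,\qquad
{\dl}\,{\to}\,{\leftarrow}\,{\to}\,{\leftarrow}\cdots.
\]
\item[(b)] $\V$ is $k$-permutable if and only if it realizes ${\dl}^{k-1}$ \cite{HaM}.
\item[(c)] $\V$ is congruence distributive if and only if it realizes ${\to}^k$ for some $k$, and congruence modular if and only if it realizes ${\to}^k\,{\dl}$ for some $k$ \cite{KKMM}. The corresponding chains are the \emph{directed J\'onsson} and \emph{directed Gumm} terms.
\end{itemize}
If $\V$ realizes $R_1\dots R_k$, then it realizes $R_k\dots R_1$: list the chain backwards and exchange $x$ and $z$.

The next lemma is contained in \cite[Section 3]{Ldir}. We shall need the explicit witnesses.

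\begin{lemma}\label{compat}
Each of the four arrow relations is reflexive and compatible with both products.
\end{lemma}

\begin{proof}
The term $u(x,z)$ witnesses $u\to u$. If $t$ witnesses $u\dr u'$ and $s$ witnesses $v\dr v'$, then
\[
t(s(x,y,z),s(y,y,z),z)\qquad\text{and}\qquad t(x,s(x,y,y),s(x,y,z))
\]
witness $uv\dr u'v'$ and $u*v\dr u'*v'$, respectively. If $t(x,y,x)=s(x,y,x)=x$, both new terms satisfy the same equation.
\end{proof}

Call a relation $R$ on $F$ \emph{stable} if $u\mathrel R u'$ implies $vuw\mathrel R vu'w$ for all $v,w\in F$. The arrows are stable by Lemma \ref{compat}. Call $e\in F$ a \emph{retraction} if $ee=e$.

The idea behind the next lemma comes from the dismantling of finite posets, where a homotopy from the identity to a constant map is replaced by a sequence of retractions \cite{St}; see \cite{LZ} for its use with Maltsev conditions. Here we dismantle the set of pairs of an arbitrary finite algebra. The lemma also covers relations which are merely stable, as will be needed for Theorem \ref{hmk}.

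\begin{lemma}\label{shorten}
Suppose that $\V$ is generated by an $n$-element algebra $\A$, that $R_1,\dots,R_k$ are stable relations on $F$, and that $(x,z)\in R_1\circ\dots\circ R_k$. Then there are integers $l_i\geq 0$ such that
\[
(x,z)\in R_1^{l_1}\circ\dots\circ R_k^{l_k}\qquad\text{and}\qquad l_1+\dots+l_k\leq N.
\]
Moreover, we can have $l_i\leq 1$ for all those $i$ for which $R_i$ is compatible with the first product.
\end{lemma}

\begin{proof}
Let $u\in F$ act on $A^2$ by $(a,b)\mapsto(u(a,b),b)$. The product $uv$ acts as the composite of the two maps, and the action is faithful because $\A$ generates $\V$. Every diagonal pair is fixed. Let $\rho(u)$ be the number of non-diagonal pairs in the image of $u$, so that $\rho(x)=N$.

Let $x=u_0\mathrel{R_1}u_1\mathrel{R_2}\cdots\mathrel{R_k}u_k=z$. By induction on $i$ we construct $l_i$, a retraction $e_i\in Fu_iF$ and an element $w_i\in Fe_i$ such that
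\begin{equation}\label{inv}
(x,w_i)\in R_1^{l_1}\circ\dots\circ R_i^{l_i},\qquad l_1+\dots+l_i\leq N-\rho(e_i).
\end{equation}
Start with $e_0=w_0=x$.

For the step from $i-1$ to $i$, write $e=e_{i-1}=pu_{i-1}q$, with $p,q\in F$, and put $f=epu_iqe$. By stability, $e\mathrel{R_i}f$. Also $ef=fe=f$. Hence, setting $f^0=e$, we have
\[
f^j\mathrel{R_i}f^{j+1}\qquad\text{for all }j\geq 0.
\]
The images of $f^0,f^1,f^2,\dots$ decrease strictly up to some index $l\geq0$ and are constant from $l$ on. Let $e_i$ be a positive power of $f$ which is a retraction. Then $e_i\in Fu_iF$, and $e_i$ has the same image as $f^l$. It follows that
\[
\rho(e_i)\leq\rho(e)-l\qquad\text{and}\qquad f^l=e_if^l=f^le_i.
\]
Put $l_i=l$ and $w_i=w_{i-1}f^l\in Fe_i$. Since $w_{i-1}=w_{i-1}e$, stability gives $(w_{i-1},w_i)\in R_i^l$, and \eqref{inv} holds.

If $R_i$ is compatible with the product and $l\geq1$, we proceed differently. Raising $e\mathrel{R_i}f$ to a power gives $e\mathrel{R_i}e_i$, so \eqref{inv} holds with $l_i=1$ and $w_i=w_{i-1}e_i$.

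At the end $e_k\in FzF=\{z\}$, hence $w_k=z$.
\end{proof}

\section{J\'onsson chains in finite algebras are short}\label{short}

\begin{theorem}\label{upper}
Let $\V$ be generated by an $n$-element algebra, and let $N=n(n-1)$.
\begin{enumerate}
\item If $\V$ realizes a path $P$, then it realizes a path of length at most $N$ obtained from $P$ by deleting letters.
\item If $\V$ is congruence distributive, then it realizes ${\to}^N$, and it is $2N$-distributive and $(2N+1)$-alvin. More generally, for every $q\geq2$ it satisfies
\begin{equation}\label{spec}
\alpha(\beta\circ_q\gamma)\subseteq\alpha\beta\circ_r\alpha\gamma,\qquad
r=\begin{cases}Nq,&q\text{ even},\\ N(q-1)+1,&q\text{ odd}.\end{cases}
\end{equation}
\item If $\V$ is congruence modular, then it is $(2N+1)$-Gumm and $(2N+1)$-modular.
\item If $\V$ is $k$-permutable for some $k$, then it is $(N+1)$-permutable.
\end{enumerate}
For every $n\geq 2$, none of these bounds can be lowered.
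\end{theorem}

\begin{proof}
Clause (1) follows from Lemmas \ref{compat} and \ref{shorten}. Clause (4) follows from (1) and (b). Here and below we use that, by reflexivity, inserting letters into a realized path gives a realized path.

(2) By (c) and (1), $\V$ realizes ${\to}^N$; let $t_1,\dots,t_N$ be a chain. Suppose that $a_0\mathrel\beta a_1\mathrel\gamma a_2\cdots a_q$ and $a_0\mathrel\alpha a_q$. Each element $t_i(a_0,a_j,a_q)$ is $\alpha$-related to $t_i(a_0,a_j,a_0)=a_0$. Letting $j$ run from $0$ to $q$, we get
\begin{equation}\label{onestep}
\bigl(t_i(a_0,a_0,a_q),\,t_i(a_0,a_q,a_q)\bigr)\in\alpha\beta\circ_q\alpha\gamma.
\end{equation}
Thus $(a_0,a_q)\in(\alpha\beta\circ_q\alpha\gamma)^N$. This is \eqref{spec}, since for odd $q$ adjacent factors $\alpha\beta$ merge. The case $q=2$ is $2N$-distributivity, which implies the $(2N+1)$-alvin identity.

(3) By (c) and (1), $\V$ realizes ${\to}^N$ or ${\to}^{N-1}\,{\dl}$. Read backwards, either path is a subword of the path ${\dl}\,{\to}\,{\leftarrow}\cdots{\to}$ of length $2N$. So $\V$ is $(2N+1)$-Gumm.

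Now let $a\mathrel\beta b\mathrel{\alpha\gamma}c\mathrel\beta d$ and $a\mathrel\alpha d$. If ${\to}^N$ is realized, \eqref{spec} with $q=3$ gives $(a,d)\in\alpha\beta\circ_{2N+1}\alpha\gamma$. Otherwise let $p$ be the last term in a chain for ${\to}^{N-1}\,{\dl}$, so that $p(x,x,z)=z$. Applying \eqref{onestep} to the other terms, we get
$(a,p(a,d,d))\in\alpha\beta\circ_{2N-1}\alpha\gamma$. Furthermore,
\[
p(a,d,d)\mathrel\beta p(b,c,d)\mathrel{\alpha\gamma}p(b,b,d)=d.
\]
The first of these steps lies in $\alpha$, too, because $p(a,d,d)\mathrel\alpha d$. Hence $(a,d)\in\alpha\beta\circ_{2N}\alpha\gamma$ in this case.

The last assertion is proved in Propositions \ref{sharp} and \ref{sharpperm}.
\end{proof}

Beyond modularity, the relevant identities are
\begin{align}
\alpha(\beta\circ\gamma)&\subseteq\beta\circ(\alpha\gamma\circ\beta)^k,\tag*{$\mathrm{SD}(k)$}\\
\alpha(\beta\circ\gamma)&\subseteq(\gamma\circ\alpha\beta)^j\circ\gamma\circ\beta\circ(\alpha\gamma\circ\beta)^k.\tag*{$\mathrm{HM}(j,k)$}
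\end{align}
The second corresponds to the Hobby--McKenzie terms. A locally finite variety satisfies some $\mathrm{HM}(j,k)$ if and only if it omits types $\mathbf 1$ and $\mathbf 5$, and this is the case whenever it satisfies a nontrivial congruence lattice identity \cite[Theorems 9.8 and 9.18]{HM}. It satisfies some $\mathrm{SD}(k)$ if and only if it omits types $\mathbf1$, $\mathbf2$ and $\mathbf5$, and this is the case whenever it is congruence join semidistributive \cite[Theorem 9.11]{HM}.

\begin{theorem}\label{hmk}
Let $\V$ be generated by an $n$-element algebra.
\begin{enumerate}
\item If $\V$ satisfies some $\mathrm{SD}(k)$, then it satisfies $\mathrm{SD}(N)$.
\item If $\V$ satisfies some $\mathrm{HM}(j,k)$, then it satisfies one with $j+k\leq N$.
\end{enumerate}
For every $n\geq2$, both statements become false if $N$ is replaced by a number smaller than $N/2$.
\end{theorem}

\begin{proof}
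Define relations $S$ and $T$ on $F$. As $t,t'$ range over the idempotent ternary terms with $t(x,y,x)=t'(x,y,x)$, put
\begin{align*}
t(x,z,z)&\mathrel S t'(x,z,z)&&\text{whenever }t(x,x,z)=t'(x,x,z),\\
t(x,x,z)&\mathrel T t'(x,x,z)&&\text{whenever }t(x,z,z)=t'(x,z,z).
\end{align*}
In the free algebra on $x,y,z$, let $\alpha$, $\beta$, $\gamma$ be the congruences generated by $(x,z)$, $(x,y)$, $(y,z)$, respectively. By the usual Maltsev argument, either identity holds in $\V$ if and only if $(x,z)$ belongs to its right-hand side for these congruences. Two terms are $\beta$-related exactly when they agree on $(x,x,z)$, and likewise for $\gamma$ and $(x,z,z)$, and for $\alpha$ and $(x,y,x)$. Therefore
\begin{equation}\label{translate}
\mathrm{SD}(k)\iff(x,z)\in T^k,\qquad
\mathrm{HM}(j,k)\iff(x,z)\in S^j\circ{\dl}\circ T^k.
\end{equation}

Given $v,w\in F$ and a ternary term $t$, let $\tilde t=v(t(w(x,z),w(y,z),z),z)$. Then $\tilde t(x,x,z)$ and $\tilde t(x,z,z)$ arise from $t(x,x,z)$ and $t(x,z,z)$ by the map $u\mapsto vuw$. Moreover, $\tilde t(x,y,x)=v(t(x,w(y,x),x),x)$ is determined by $t(x,y,x)$. Hence $S$ and $T$ are stable, and Lemma \ref{shorten} proves (1) and (2). In (2) the exponent of $\dl$ is at most $1$, and can be taken to be $1$ by reflexivity.

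The last assertion is proved in Proposition \ref{sharphm}.
\end{proof}

\section{Explicit examples}\label{examples}

The variety $\mathcal N_m$ used in \cite{L} to prove Theorem \ref{nu}(2) is generated by about $m/2$ two-element algebras, each with a threshold operation. An $n$-element set has room for $N/2$ such algebras, one on each two-element subset. Packing different behaviours into different pairs also occurs in the study of cube terms \cite{KZ}.

Fix an $n$-element set $A$, and let $\Omega$ be the set of the $N$ ordered pairs of distinct elements of $A$.

\begin{definition}\label{threshold}
Let $m\geq3$, and let $\theta\colon\Omega\to\{1,\dots,m-2\}$ satisfy $\theta(a,b)+\theta(b,a)=m-1$. The algebra $\A_\theta$ has universe $A$ and a single $m$-ary operation. On a tuple with exactly two distinct entries $a$ and $b$, its value is $b$ if $b$ occurs more than $\theta(a,b)$ times, and $a$ otherwise. On any other tuple its value is the first entry.
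\end{definition}

The condition on $\theta$ makes the rule symmetric in $a$ and $b$. The operation is a near-unanimity operation, and every subset of $A$ is a subuniverse.

For a term $t$, a set $I$ of variables and $\pi=(a,b)\in\Omega$, evaluate $t$ with $b$ at the variables in $I$ and $a$ at the others. Put $t_\pi(I)=1$ if the result is $b$, and $t_\pi(I)=0$ if it is $a$.

\begin{lemma}\label{subadd}
In $\A_\theta$, each $t_\pi$ is monotone in $I$. If $\theta(\pi)\geq\theta(\sigma)+\theta(\tau)$, then
\[
t_\pi(I\cup J)\leq\max\{t_\sigma(I),t_\tau(J)\}.
\]
\end{lemma}

\begin{proof}
Both statements hold for variables, and threshold operations preserve monotonicity. Let $t$ be the basic operation applied to $m$ terms which satisfy the inequality, and suppose that $t_\sigma(I)=t_\tau(J)=0$. Among the $m$ arguments $s$, at most $\theta(\sigma)$ have $s_\sigma(I)=1$ and at most $\theta(\tau)$ have $s_\tau(J)=1$. So at most $\theta(\pi)$ have $s_\pi(I\cup J)=1$, and $t_\pi(I\cup J)=0$.
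\end{proof}

Enumerate $\Omega$ as $\pi_1,\dots,\pi_N$ in such a way that $\pi_{N+1-c}$ is the reverse of $\pi_c$. For the first example take $m=N+2$ and $\theta(\pi_c)=c$. The two-element subalgebras of $\A_\theta$ are then the generators of $\mathcal N_m$, so the lower bounds for the distributive and modular levels can be read off from \cite[Section 3]{L}. Lemma \ref{subadd} gives a short direct proof, which also applies to all paths.

\begin{proposition}\label{sharp}
Let $m=N+2$ and $\theta(\pi_c)=c$. The variety $\V$ generated by $\A_\theta$ is congruence distributive, and the following hold.
\begin{enumerate}
\item Every path realized by $\V$ contains at least $N$ letters $\to$. In particular, $\V$ is not $(2N-1)$-distributive, not $2N$-alvin and not $2N$-Gumm.
\item $\V$ is not $2N$-modular, and for no $q\geq2$ does \eqref{spec} hold in $\V$ with a smaller $r$.
\end{enumerate}
\end{proposition}

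\begin{proof}
Distributivity follows from Theorem \ref{nu}. Write $t_c$ for $t_{\pi_c}$, and let $h_t(I)$ be the number of indices $c$ with $t_c(I)=1$. By Lemma \ref{subadd},
$t_{c+1}(I\cup J)\leq\max\{t_c(I),t_1(J)\}$ for $1\leq c<N$. Taking $J=\emptyset$, we see that $t_c(I)=1$ exactly when $c\leq h_t(I)$. Consequently
\begin{equation}\label{height}
h_t(I)\leq h_t(I\cup J)\leq h_t(I)+1\qquad\text{if }t_1(J)=0.
\end{equation}

(1) The number $h_u(\{z\})$ is $0$ for $u=x$ and $N$ for $u=z$. If $t$ witnesses $u\dr v$, its values at $u$ and $v$ are $h_t(\{z\})$ and $h_t(\{y,z\})$. By monotonicity it does not increase along $\dl$ or $\leftarrow$. Along $\to$ it increases by at most $1$, by \eqref{height} with $J=\{y\}$. For the second sentence, the three paths given by (a) have only $N-1$ letters $\to$.

(2) Work in the free algebra on $x_0,\dots,x_q$. Let $\beta$ and $\gamma$ be generated by the pairs $(x_{j-1},x_j)$ with $j$ odd and with $j$ even, respectively. Let $\alpha$ be generated by $(x_0,x_q)$ and all pairs from $\{x_1,\dots,x_{q-1}\}$. Then $(x_0,x_q)\in\alpha(\beta\circ_q\gamma)$; for $q=3$ the pair even lies in $\alpha(\beta\circ\alpha\gamma\circ\beta)$. Suppose that
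\[
x_0=s_0\mathrel{\alpha\beta}s_1\mathrel{\alpha\gamma}s_2\cdots s_k=x_q.
\]
It is enough to show that $k\geq r$.

For $1\leq j\leq q$ put $\eta_j(t)=h_t(\{x_j,\dots,x_q\})$, and let $H(t)=\sum_j\eta_j(t)$. Each $t=s_i$ satisfies $t(x,y,\dots,y,x)=x$. So \eqref{height} gives
\[
\eta_1(t)\geq\dots\geq\eta_q(t)\geq\eta_1(t)-1.
\]
It follows that $\eta_j(t)$ is the number of integers in $[1,H(t)]$ congruent to $j$ modulo $q$. A $\beta$-step leaves $\eta_j$ unchanged for even $j$, because the evaluations defining $\eta_j$ identify the generating pairs of $\beta$. Likewise a $\gamma$-step leaves $\eta_j$ unchanged for odd $j$.

We have $H(s_0)=0$ and $H(s_k)=Nq$. For $1\leq\nu\leq Nq$, let $i(\nu)$ be the least $i$ with $H(s_i)\geq\nu$, and let $j(\nu)\in\{1,\dots,q\}$ be congruent to $\nu$ modulo $q$. The step leading to $s_{i(\nu)}$ changes $\eta_{j(\nu)}$, so $i(\nu)$ and $j(\nu)$ have the same parity. The sequence $i(\nu)$ is positive and nondecreasing, and the parity of $j(\nu)$ changes $r-1$ times. Hence $k\geq r$.
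\end{proof}

For permutability we need operations which are not monotone. The three-element relation used below is the familiar obstruction; compare the ladders in \cite[Section 6.2]{E}.

\begin{proposition}\label{sharpperm}
Some $n$-element algebra generates a variety which is $(N+1)$-permutable but not $N$-permutable.
\end{proposition}

\begin{proof}
Define ternary operations $p_1,\dots,p_N$ on $A$. If $(a,b)=\pi_c$, put
\[
p_i(a,b,b)=\begin{cases}b,&c<i,\\a,&c\geq i,\end{cases}\qquad\qquad
p_i(a,a,b)=\begin{cases}b,&c\leq i,\\a,&c>i.\end{cases}
\]
On all other triples $p_i$ returns its first argument. These operations form a chain for ${\dl}^N$, and they preserve every subset of $A$.

With the notation introduced before Lemma \ref{subadd}, $(p_i)_{\pi_c}(I)=1$ exactly when $c\leq h(I)$, where $h$ is given by
\[
\begin{array}{c|cccccccc}
I&\emptyset&\{x\}&\{y\}&\{z\}&\{x,y\}&\{y,z\}&\{x,z\}&\{x,y,z\}\\ \hline
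h(I)&0&N+1-i&0&i&N-i&i-1&N&N
\end{array}
\]
Notice that $I\subseteq J$ implies $h(I)\leq h(J)+1$. Thus, writing $\pi_c=(a_c,b_c)$, each $p_i$ preserves the relation
\[
\{(a_c,a_{c+1}),\ (b_c,a_{c+1}),\ (b_c,b_{c+1})\}\qquad(1\leq c<N).
\]
Apply a witness of $u\dl v$ to these three pairs. We find that $v(\pi_{c+1})=b_{c+1}$ implies $u(\pi_c)=b_c$. If we had $x=u_1\dl u_2\dl\cdots\dl u_N=z$, downward induction would give $u_c(\pi_c)=b_c$ for all $c$. This is false for $c=1$.
\end{proof}

Finally, we let the thresholds grow geometrically.

\begin{proposition}\label{sharphm}
Let $K=N/2$. Some $n$-element algebra with a near-unanimity operation generates a variety in which $\mathrm{SD}(K)$ and $\mathrm{HM}(K-1,K-1)$ both fail.
\end{proposition}

\begin{proof}
Let $m=2^K+2$ and $\theta(\pi_c)=2^{c-1}$ for $1\leq c\leq K$. This determines $\theta$, and $\theta(\pi_N)=2^K$. In $\A_\theta$, let $h_t(I)$ now count the pairs $\pi$ in the list $\pi_1,\dots,\pi_K,\pi_N$ for which $t_\pi(I)=1$. Each threshold in the list is twice the preceding one. By Lemma \ref{subadd}, the pairs counted form an initial segment of the list, and
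\begin{equation}\label{max}
h_t(I\cup J)\leq\max\{h_t(I),h_t(J)\}+1.
\end{equation}

Let $t,t'$ witness $u\mathrel S u'$. Then $h_t$ and $h_{t'}$ agree at $\{y\}$ and at $\{z\}$. By \eqref{max} and monotonicity,
\[
h_{u'}(\{z\})=h_{t'}(\{y,z\})\leq h_t(\{y,z\})+1=h_u(\{z\})+1.
\]
So $(x,u)\in S^j$ implies $h_u(\{z\})\leq j$. Symmetrically, $(v,z)\in T^k$ implies $h_v(\{x\})\leq k$.

Now use \eqref{translate}. Taking $v=x$, we see that $\mathrm{SD}(k)$ forces $k\geq K+1$. If $\mathrm{HM}(j,k)$ holds and $p$ witnesses its middle step, then $h_p(\{y,z\})\leq j$ and $h_p(\{x,y\})\leq k$. Since $h_p(\{x,y,z\})=K+1$, \eqref{max} forces $\max\{j,k\}\geq K$.
\end{proof}

\section{Shortest chains in polynomial time}\label{algo}

In this section $\A$ is an idempotent $n$-element algebra, given by the tables of finitely many operations, and $\V$ is the variety it generates. Term operations are always represented by their tables.

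\begin{theorem}\label{poly}
There is an algorithm which, given $\A$ and a path $P$, decides whether $\V$ realizes $P$ and, if so, outputs a chain. Its running time is bounded by a fixed polynomial in the size of $\A$ and the length of $P$.
\end{theorem}

As in \cite{VW,KV}, and in the construction of Maltsev operations in \cite{KOVZ}, we build terms satisfying equations everywhere from terms satisfying them at a few tuples. In \cite{VW,KV} all the letters of the path are tested simultaneously, which is the source of the exponent. We treat one letter at a time and keep only polynomially many terms between consecutive letters. The following notions serve to show that nothing essential is lost.

\begin{definition}\label{lower}
A set $D\subseteq F$ is \emph{lower} if $x\in D$ and $uv,\ u*h,\ h*u\in D$ for all $u,v\in D$ and $h\in F$. A set $U\subseteq F$ is \emph{upper} if $z\in U$ and $u*v,\ uh,\ hu\in U$ for all $u,v\in U$ and $h\in F$.

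A \emph{$(D,U)$-move} replaces a pair $(a,b)$, of elements of $A$ or of $F$, either by $(u(a,b),b)$ with $u\in D$, or by $(a,h(a,b))$ with $h\in U$.
\end{definition}

\begin{lemma}\label{moves}
Let $D$ be lower and $U$ upper.
\begin{enumerate}
\item If $(v,w)$ arises from $(x,z)$ by $(D,U)$-moves, then $v\in D$ and $w\in U$.
\item If $D\cap U=\emptyset$, there is $(c,d)\in A^2$ such that every $(c',d')$ arising from $(c,d)$ by $(D,U)$-moves satisfies $c'\neq d'$ and $\Sg(c',d')=\Sg(c,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\begin{equation}\label{unwind}
g(u(v,w),w)=(gu)(v,w),\qquad g(v,h(v,w))=(g*h)(v,w).
\end{equation}
For $u\in D$ and $h\in U$, both $D$ and $U$ are closed under $g\mapsto gu$ and $g\mapsto g*h$. By induction on the number of moves, both are closed under $g\mapsto g(v,w)$. Take $g=x$ and $g=z$.

(2) Suppose that every pair in $A^2$ can be moved to the diagonal. Start with $(v,w)=(x,z)$. As long as $v(a,b)\neq w(a,b)$ for some $a,b$, apply to $(v,w)$ moves taking $(v(a,b),w(a,b))$ to the diagonal. By idempotence, $v$ and $w$ continue to agree wherever they agreed before. We end with $v=w\in D\cap U$, a contradiction.

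Among the pairs which cannot be moved to the diagonal, choose $(c,d)$ generating a subuniverse of least size. Moves lead to pairs of the same kind inside $\Sg(c,d)$, so $(c,d)$ is as required.
\end{proof}

Fix $P=R_1\dots R_k$, and for $0\leq i\leq k$ put
\[
L_i=\{u\mid(x,u)\in R_1\circ\dots\circ R_i\},\qquad
U_i=\{u\mid(u,z)\in R_{i+1}\circ\dots\circ R_k\}.
\]
By Lemma \ref{compat}, $L_i$ is lower and $U_i$ is upper. An element of $L_i$ is \emph{certified} if it is given together with a chain showing that it lies in $L_i$. From certified $u,v$ and any $h\in F$, the formulas in Lemma \ref{compat} certify $uv$, $u*h$ and $h*u$ in polynomial time. A certificate always consists of $i$ ternary tables, so its size does not grow.

Say that $u$ \emph{contracts} $(a,b)$ if $u(a,b)=b$. For a lower set $D\subseteq L_i$, let $C(D)$ be the set of pairs contracted by some member of $D$. A \emph{catalogue} of $D$ lists, for each pair in $C(D)$, a certified member of $D$ contracting it.

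\begin{lemma}\label{catalogue}
Given a list of certified elements of $L_i$, a catalogue of the least lower set $D$ containing them can be computed in polynomial time.
\end{lemma}

\begin{proof}
First recall that a subalgebra of $\A$, $\A^2$ or $\A^3$ with at most three given generators can be generated in polynomial time. While doing so we can record, for each element, the table of a term producing it.

The set of triples $(a,b,u(a,b))$ with $u\in D$ is the least set which contains the triples coming from $x$ and from the listed elements, and is closed under the rules
\begin{align*}
(a,b,c),\ (c,b,d)&\ \Longrightarrow\ (a,b,d),\\
(a,b',c),\ b'\in\Sg(a,b)&\ \Longrightarrow\ (a,b,c),\\
(a,b,c),\ c'\in\Sg(a,c)&\ \Longrightarrow\ (a,b,c').
\end{align*}
Indeed, these rules describe the values of $uv$, $u*h$ and $h*u$. Compute this closure, storing one certified element of $D$ for each of its at most $n^3$ triples. The triples $(a,b,b)$ give the catalogue.
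\end{proof}

If $R$ is an arrow, an \emph{$R$-step from $D$ for $(c,d)$} is a witness of some $g\mathrel R f$, where $g\in D$ and $f$ contracts $(c,d)$. For $R$ equal to $\to$ or $\dl$, call $(c,d)$ \emph{$R$-good for $D$} if there is an $R$-step from $D$ for each of the pairs $(v(c,d),d)$, $v\in D$. Call $(c,d)$ \emph{$\leftarrow$-good} if it is both $\to$-good and $\dl$-good. Since $D$ is closed under the first product, each pair $(v(c,d),d)$ with $v\in D$ inherits goodness from $(c,d)$.

\begin{lemma}\label{step}
There is a polynomial-time procedure which, given a catalogue of a lower set $D\subseteq L_i$, a letter $R$ and a pair $(c,d)$, either reports failure or returns an $R$-step from $D$ for $(c,d)$, with its $g$ certified. It does not fail if $(c,d)$ is $R$-good for $D$.
\end{lemma}

\begin{proof}
The procedure repeatedly searches for a ternary term $t$ satisfying one of the following conditions, where $a,b,p,q\in A$ are given and $c'=v(c,d)$ for some $v\in D$:
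\begin{align}
&(a,t(a,b,b))\in C(D),\qquad t(c',c',d)=d;\label{locback}\\
&(a,t(a,a,b))\in C(D),\qquad t(c',d,d)=d,\qquad t(p,q,p)=p.\label{locfor}
\end{align}
Each search amounts to generating a subalgebra of $\A^2$ or $\A^3$. Failure is reported only when a search is unsuccessful.

Suppose that $g\mathrel R f$, that $g\in D$ and that $f$ contracts $(c',d)$. These properties persist when $g$ and $f$ are raised to the same positive $*$-power, so we may assume that $g*g=g$. Then $(a,g(a,b))\in C(D)$ for all $a,b$. Hence \eqref{locback} is always solvable if $(c,d)$ is $\dl$-good, and \eqref{locfor} is always solvable if it is $\to$-good.

\smallskip
\emph{First case: $R$ is $\dl$.} We maintain a pair $(v,w)$ arising from $(x,z)$ by $(D,F)$-moves, and ternary terms $Y,Z$ with
\[
Y(x,x,z)=v,\qquad Y(x,z,z)=Z(x,z,z)=w,\qquad Z(c,c,d)=d.
\]
Since $F$ is upper, $v\in D$ by Lemma \ref{moves}. Initially $(v,w,Y,Z)=(x,z,y,z)$.

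If $v\neq w$, choose a point of $A^2$ at which they take distinct values $a$ and $b$. Solve \eqref{locback} with $c'=v(c,d)$ and put $h=t(x,z,z)$. Take from the catalogue some $u$ contracting $(a,h(a,b))$, and set
\begin{gather}
w'=h(v,w),\qquad v'=u(v,w'),\label{update}\\
Y'=u(h(v,Y),w'),\qquad Z'=t(v,Y,Z).\notag
\end{gather}
Then $Y'(x,x,z)=v'$ and $Y'(x,z,z)=Z'(x,z,z)=w'$, while $Z'(c,c,d)=t(c',c',d)=d$. Moreover, $v'$ and $w'$ agree at the chosen point, and wherever $v$ and $w$ agreed. After at most $n^2$ rounds $v=w$, and $Z$ is the required step.

To certify $v$, use \eqref{unwind}: start with $x$, run through the moves from the last to the first, and apply $g\mapsto gu$ or $g\mapsto g*h$ according to the kind of move.

\smallskip
\emph{Second case: $R$ is $\to$.} We first show how to find, for given $p,q\in A$, a term $Z$ with
\begin{equation}\label{inner}
Z(x,x,z)\in D\text{ certified},\qquad Z(c,d,d)=d,\qquad Z(p,q,p)=p.
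\end{equation}
Maintain $(v,w)$ as before, together with a term $Z$ satisfying $Z(x,x,z)=w$ and the last two equations in \eqref{inner}. Initially $(v,w,Z)=(x,z,z)$. If $v$ and $w$ take distinct values $a,b$ at some point, solve \eqref{locfor} with $c'=v(c,d)$ and with $v(q,p)$ in place of $q$. Put $h=t(x,x,z)$, choose $u$ as before, define $v',w'$ by \eqref{update}, and let
\[
Z'=t(v(x,z),v(y,z),Z(x,y,z)).
\]
Then $Z'(x,x,z)=w'$, $Z'(c,d,d)=t(c',d,d)=d$ and $Z'(p,q,p)=t(p,v(q,p),p)=p$. Again $v=w$ after at most $n^2$ rounds, which gives \eqref{inner}.

Next we maintain a term $Y$ such that $g=Y(x,x,z)$ is a certified member of $D$ and $Y(c,d,d)=d$. Initially $Y=y$. Suppose that $Y(p,q,p)\neq p$ for some $p,q$. Find $Z$ as in \eqref{inner}, with $g(c,d)$ in place of $c$ and $Y(p,q,p)$ in place of $q$, and let $Y'=Z(g,Y,z)$. Then $Y'(x,x,z)$ is the product of $Z(x,x,z)$ and $g$, and $Y'(c,d,d)=d$. Since
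\[
Y'(x,y,x)=Z(x,Y(x,y,x),x),
\]
the equation $Y'(x,y,x)=x$ holds at $(p,q)$ and wherever it held for $Y$. After at most $n^2$ rounds, $Y$ is the required step.

\smallskip
\emph{Third case: $R$ is $\leftarrow$.} Compute a $\dl$-step $Y$ for $(c,d)$ and put $g=Y(x,z,z)$. Then compute a $\to$-step $Z$ for $(g(c,d),d)$, and let $s=Z(g,Y,z)$. The term $s(x,z,z)$ is the product of $Z(x,x,z)$ and $g$, hence a certified member of $D$. Also $s(c,c,d)=Z(g(c,d),d,d)=d$ and $s(x,y,x)=x$. So $s$ is the required step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We compute catalogues of lower sets $D_i\subseteq L_i$, beginning with $D_0=\{x\}$. At stage $i$, run the procedure of Lemma \ref{step} on $D_{i-1}$, $R_i$ and each pair in $A^2$. Every successful run yields some $g\mathrel{R_i}f$, hence a certified $f\in L_i$. Let $D_i$ be the least lower set containing all the elements $f$ found at stages $1,\dots,i$; the older certificates are extended by reflexivity. There are at most $in^2$ such elements, so Lemma \ref{catalogue} applies, and the whole computation takes polynomial time.

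The algorithm accepts if $C(D_k)=A^2$. In that case start with $v=x$ and, as long as $v(a,b)\neq b$ for some $a,b$, replace $v$ by $uv$, where $u$ is the catalogue entry for $(v(a,b),b)$. Pairs already contracted by $v$ remain contracted. After at most $n^2$ rounds $v=z$, and the certificate of $v$ is a chain for $P$.

Conversely, suppose that $\V$ realizes $P$. We prove by induction that $D_i\cap U_i\neq\emptyset$. For $i=k$ this says that $z\in D_k$, so the algorithm accepts. For $i=0$ it is our assumption. So let $D=D_{i-1}$ meet $U_{i-1}$. This means that
\begin{equation}\label{bridge}
g\mathrel R f\qquad\text{for some }g\in D,\ f\in U_i,
\end{equation}
with $R=R_i$.

We claim that if $R_i$ is $\leftarrow$, then \eqref{bridge} also holds for $R={\dl}$ and for $R={\to}$. The former is trivial. For the latter, raise $g\leftarrow f$ to a power so that $gg=g$, and then multiply on the right by $g$. We may thus assume that $f=fg$. Now $(g,f)=(g,f(g,z))$ arises from $(x,z)$ by two $(D,U_i)$-moves. Making one more move and using Lemma \ref{moves}(1), we get $g(g,f)\in D$ and $f(g,f)\in U_i$. If $t$ witnesses $g\leftarrow f$, then $t(g,t(x,y,z),f)$ witnesses $g(g,f)\to f(g,f)$. This way of reversing an arrow is taken from \cite{Ldir}. The claim is proved.

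Suppose that $D_i\cap U_i=\emptyset$, and take $(c,d)$ as in Lemma \ref{moves}(2), for $D_i$ and $U_i$. Let $c'=v(c,d)$ with $v\in D\subseteq D_i$, and let $g,f$ be as in \eqref{bridge}. The pair $(c',f(c',d))$ arises from $(c,d)$ by two moves, so it generates a subuniverse containing $d$. Choose $h\in F$ with $h(c',f(c',d))=d$. Then $h*g\mathrel R h*f$, where $h*g\in D$ and $h*f$ contracts $(c',d)$. Together with the claim, this shows that $(c,d)$ is $R_i$-good for $D$.

By Lemma \ref{step}, stage $i$ has therefore put into $D_i$ an element contracting $(c,d)$. Thus a single $(D_i,U_i)$-move takes $(c,d)$ to $(d,d)$, contrary to the choice of $(c,d)$.
\end{proof}

\begin{corollary}\label{levels}
For a finite idempotent algebra, the distributive, alvin, Gumm and permutability levels of the generated variety can be computed in polynomial time, together with shortest chains when the levels are finite. The same holds for directed J\'onsson and directed Gumm terms.
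\end{corollary}

\begin{proof}
By Theorem \ref{upper}, it suffices to apply Theorem \ref{poly} to the relevant paths of length at most $2N$.
\end{proof}

Idempotence cannot be dropped, since for arbitrary finite algebras it is EXPTIME-complete to decide whether the generated variety is congruence distributive \cite{FV}.

\section{Further remarks}\label{further}

\begin{remark}
Suppose that $\V$ is generated by algebras $\A_1,\dots,\A_s$ of sizes $n_1,\dots,n_s\geq2$. Then Theorems \ref{upper} and \ref{hmk} hold with $N=\sum_i n_i(n_i-1)$, including the statements on optimality. In Lemma \ref{shorten}, let $F$ act on the disjoint union of the sets $A_i^2$. In Section \ref{examples}, let $\Omega$ be the non-diagonal part of that union.

In particular, a congruence distributive variety generated by $s$ two-element algebras is $4s$-distributive. For even $m$, the variety $\mathcal N_m$ of \cite{L} has $s=(m-2)/2$ such generators and level $2m-4=4s$. So that level cannot be reached with fewer two-element generators.
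\end{remark}

\begin{remark}
Theorems \ref{upper} and \ref{hmk} apply to the polymorphism algebra of an $n$-element relational structure. A search for the chains considered here among its polymorphisms, of the kind carried out in \cite{BBSW}, is therefore conclusive once it reaches the stated quadratic lengths.
\end{remark}

\begin{remark}
Let $B$ be a subuniverse of $\A$. If the equation $t(x,y,x)=x$ in Definition \ref{arrows} is replaced by $t(B,A,B)\subseteq B$, the proof of Lemma \ref{compat} still works. Hence every chain of directed J\'onsson absorption terms for $B$, in the sense of \cite{KKMM}, can be replaced by one with at most $N$ terms.
\end{remark}

Our methods leave two questions open.

\begin{problem}
Find the exact bounds in Theorem \ref{hmk}. For $\mathrm{SD}(k)$, the optimal $k$ lies between $\binom n2+1$ and $2\binom n2$.
\end{problem}

\begin{problem}
Can the least $k$ for which a finite idempotent algebra generates a $k$-modular variety be computed in polynomial time? Day terms are not chains in the sense of Definition \ref{arrows}, so Theorem \ref{poly} does not apply to them.
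\end{problem}

\end{document}
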